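\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[semicolon]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{runningexample}{Running Example}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\sigmah}{\hat{\sigma}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}

\title{Robust Trust without Minimax}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent consults an adviser who tells the truth with a known probability and may otherwise say anything. Dworczak and Smolin (2026) show that a max-min optimal decision rule exists, and that each such rule is equivalent to a trust region rule whose region is connected. We give a shorter and more elementary proof under the same assumptions. The original argument obtains the adviser's worst-case strategy from an infinite-dimensional minimax theorem, extends its guarantee by approximation, and then removes its singular part. We replace these steps with one perturbation inequality, which also shows that the worst case is attained by a pure strategy. Connectedness follows from the intermediate value theorem.
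\end{abstract}

\section{Introduction}

A decision-maker who relies on an AI system must decide how far its reports may move her. \citet{DS} answer this question for an adviser who is truthful with probability $\al$ and unrestricted otherwise. Their main theorem says that the best payoff guarantee is attained, and that every way of attaining it is equivalent to a \textit{trust region strategy}. Such a strategy believes the reports in some connected set and reads any other report as a point on the boundary of that set.

In this paper, we give a simpler proof of that theorem. We keep its full generality: the distribution of the adviser's beliefs is arbitrary, action and type spaces are compact metric spaces, and the decision problem need not be smooth or strictly convex.

The difficulty lies in the word ``equivalent.'' Two strategies are equivalent if they produce the same outcome against worst-case reporting. An optimal strategy can be turned into a trust region strategy by editing it on messages that a truthful adviser almost never sends. But a misaligned adviser might send exactly those messages. Moreover, strategies are merely measurable, so a worst message need not exist at all. One must therefore show that the worst case is attained, and attained away from the edits.

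Dworczak and Smolin do this by solving the zero-sum game between the agent and the adviser. They apply the theorem of \citet{Sion} to joint distributions of beliefs and messages on one side and continuous decision rules on the other. They pass to measurable rules by $L^1$ approximation, disintegrate the resulting distribution, and identify the value of the restricted game with that of the original one. Finally, they take a Lebesgue decomposition of the distribution of messages, redraw its singular part, and check that the minimax property survives.

Our main observation is that optimality of the agent's strategy forces attainment directly. By Lusin's theorem, her payoffs are continuous on a compact set of messages that carries nearly all truthful reports. Suppose that many types of the misaligned adviser cannot do their worst within that set. The agent can then soften her response to all remaining messages. This costs almost nothing under truthful reporting, and it raises her payoff against those types by an amount that does not shrink with the probability of the remaining messages. At an optimum, this is impossible.

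We also shorten the geometric part of the proof. We write the trust region as a union of convex sets indexed by a \textit{convex} set of payoff profiles, so that one use of the intermediate value theorem replaces two successive connected-graph arguments. We define the boundary projection as a nearest point, which removes the need to study a first hitting time.

\subsection{Literature review}

The model and the theorem are due to \citet[Theorem 1]{DS}. Our comparisons refer to their version of November 14, 2026, which contains the only proof of the full statement that we know. We use none of their lemmas as a black box, but we keep several of their ideas: the reduction to state-contingent payoff profiles (for which they cite \citealp{DovalSmolin}), the formula for the worst-case payoff, the enlarged menu and the trust region it defines, and the observation that a profile optimal at two beliefs is optimal between them. Describing the menu by inequalities follows their numerical procedure for finite problems (their Section 5.1). Our existence step is their compactness argument for menus, rewritten in terms of functions. The new ingredients are the proof of Proposition~\ref{prop:attain} and the two geometric shortcuts above.

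Two auxiliary steps are classical. Lemma~\ref{lem:profiles} is an instance of results on integrals of correspondences due to \citet{Aumann} and, with a parameter, \citet{Artstein}. We include a Hilbert-space proof, about as long as the corresponding proof of Dworczak and Smolin, which avoids their appeals to fixed-marginal convergence and parameterized disintegration. The separation argument linking domination to Bayes-optimality is familiar from \citet{Wald} and \citet{Pearce}. Our perturbation on a set of small measure is in the spirit of needle variations in optimal control.

Among later papers, \citet{Gradwohl} studies several potentially misaligned advisers, and \citet{AlonsoGanHu} study an adviser with a certified performance guarantee. Both models have finitely many reports, so the attainment problem addressed here does not arise in them.

\section{Model}

We recall the setting of \citet{DS}. All spaces carry their Borel $\sigma$-algebras, and all strategies and payoff functions are measurable.

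The state $\omega$ lies in a set $\Omega$ with $N<\infty$ elements and has a full-support prior. Write $\Delta=\Delta(\Omega)\subseteq\reals^N$. The \textit{agent} (she) has a private type $\theta\in\Theta$ with conditional distribution $f(\cdot\mid\omega)$, and takes an action $a\in A$. Both $\Theta$ and $A$ are compact metric spaces. Her payoff $u(a,\omega,\theta)$ is continuous in $a$ and satisfies
\[
\int_\Theta\max_{a\in A}|u(a,\omega,\theta)|\,f(d\theta\mid\omega)<\infty\qquad\text{for each }\omega.
\]
The \textit{adviser} (he) holds a posterior $s\in\Delta$ that is independent of $\theta$ given $\omega$. Its unconditional distribution is $\tau$, with support $M$.

A \textit{strategy} of the agent is a map $\sigma:\Delta\times\Theta\to\Delta(A)$ from messages and types to mixed actions. With probability $\al\in[0,1]$, the adviser is aligned and his message is $m=s$. Otherwise, he is misaligned and draws $m$ from a \textit{reporting strategy} $\beta:M\to\Delta(\Delta)$. Let $V(\beta,\sigma)$ be the agent's resulting expected payoff, and set
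\[
V(\sigma)\triangleq\inf_\beta V(\beta,\sigma),\qquad V^*\triangleq\sup_\sigma V(\sigma).
\]
A strategy $\sigma$ is \textit{optimal} if $V(\sigma)=V^*$. A reporting strategy $\beta$ is \textit{adversarial} against $\sigma$ if $V(\beta,\sigma)=V(\sigma)$. It is \textit{pure} if each $\beta(\cdot\mid s)$ is a point mass.

\begin{runningexample}
Adversarial strategies need not exist. Let $\Omega=\{0,1\}$, identify a belief with the probability of state $1$, and let $\tau$ be uniform on $[0,1]$. Suppose that $\al<1$, that the agent has no private information, and that $u=-(a-\omega)^2$ with $A=[0,1]$. At belief $s$, action $a$ pays $-s(1-s)-(s-a)^2$. Let the agent choose $a=m$ if $m\in(1/4,3/4)$ and $a=1/2$ otherwise. The misaligned adviser wants to induce the action farthest from $s$, but an open interval has no farthest point. Hence no reporting strategy is adversarial.
\end{runningexample}

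\section{Main Results}

\subsection{Trust Region Strategies}

A \textit{private strategy} is a map $\sigmah:\Theta\to\Delta(A)$. Its \textit{payoff profile} is the vector in $\reals^N$ with coordinates
\[
\int_\Theta\int_A u(a,\omega,\theta)\,\sigmah(da\mid\theta)\,f(d\theta\mid\omega),\qquad\omega\in\Omega.
\]
Let $W$ be the set of all payoff profiles, and let $U(\mu)\triangleq\sup_{w\in W}\mu\cdot w$. A profile $w\in W$, and any private strategy that induces it, is \textit{Bayes-optimal} at $\mu\in\Delta$ if $\mu\cdot w=U(\mu)$.

\begin{definition}[Trust Region Strategy]
A strategy $\sigma$ is a \textit{trust region strategy} (TRS) if there are a nonempty compact set $T\subseteq\Delta$, called the trust region, and a measurable map $P:\Delta\to T$ with the following properties.
\begin{enumerate}
\item For $m\in T$, the private strategy $\sigma(m,\cdot)$ is Bayes-optimal at $m$.
\item For $m\notin T$, it is Bayes-optimal at $P(m)$, and $P(m)$ is \textit{visible} from $m$: the segment from $m$ to $P(m)$ meets $T$ only at $P(m)$.
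\end{enumerate}
\end{definition}

A visible point necessarily lies on the boundary of $T$. Two strategies are \textit{equivalent} if each can be paired with a reporting strategy adversarial against it so that the two pairs generate the same distribution of $(\omega,\theta,m,a)$.

\begin{theorem}[Trust Region Solution]\label{thm:trust}
The agent has an optimal strategy, and each optimal strategy is equivalent to a TRS whose trust region is connected. Moreover, the equivalence holds with a single pure reporting strategy that is adversarial against both.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:completion}.
\end{proof}

The first sentence is Theorem 1 of \citet{DS}; the second is a by-product of our argument. The proof combines two independent propositions, one about each player.

\subsection{Greedy Rules}

A \textit{rule} is a measurable map $g:\Delta\to W$. A strategy $\sigma$ induces the rule that sends $m$ to the payoff profile of $\sigma(m,\cdot)$. The \textit{floor} of a rule is the function
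\[
\ell_g(s)\triangleq\inf_{m\in\Delta}s\cdot g(m),\qquad s\in\Delta.
\]
Lemma~\ref{lem:profiles} in the appendix shows that $W$ is compact and convex, that every rule is induced by a strategy, and that a strategy with rule $g$ guarantees exactly
\begin{equation}\label{eq:value}
V(g)\triangleq\int\big[\al\,s\cdot g(s)+(1-\al)\,\ell_g(s)\big]\,\tau(ds).
\end{equation}

Misalignment thus matters only through the floor. For a function $\ell:\Delta\to\reals$, the profiles that can be used without falling below $\ell$ form the menu
\[
C(\ell)\triangleq\{w\in W:\ s\cdot w\geq\ell(s)\text{ for all }s\in\Delta\}.
\]
This set is compact and convex. Call a rule $g$ \textit{greedy for $\ell$} if
\[
g(m)\in\arg\max_{w\in C(\ell)}m\cdot w\qquad\text{for every }m\in\Delta.
\]
If $C(\ell)$ is nonempty, a greedy rule exists by the measurable maximum theorem. Its floor is at least $\ell$.

\begin{proposition}[Greedy Rules]\label{prop:greedy}
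A strategy whose rule is greedy for $\ell$ is a TRS with the connected trust region
\[
T=\Big\{\mu\in\Delta:\ \max_{w\in C(\ell)}\mu\cdot w=U(\mu)\Big\}.
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:greedy}.
\end{proof}

In words, the agent trusts a message when some best response to it respects the floor.

\subsection{Attainment of the Worst Case}

For $\al>0$, formula \eqref{eq:value} implies that an optimal rule already makes a greedy choice, for its own floor, at $\tau$-almost every message. The next result makes it harmless to edit the other messages. It takes the place of the minimax argument.

\begin{proposition}[Attainment]\label{prop:attain}
Let $\sigma^*$ be optimal, and let $E\subseteq\Delta$ be a Borel set with $\tau(E)=1$. Then some pure reporting strategy that sends only messages in $E$ is adversarial against $\sigma^*$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:attain}.
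\end{proof}

\begin{runningexample}
The proof can be seen at work on the strategy considered above. Take $0<\eps\leq\delta<1/4$. After messages in $(1/4,1/4+\delta)\cup(3/4-\delta,3/4)$, let the agent switch to $a=1/2$ with probability $\eps$. A truthful adviser sends these messages with probability $2\delta$, so her loss against him is at most $2\delta\eps/16$. But these are the only messages with which the misaligned adviser can approach the floor, and the floor rises by at least $\eps/16$ at every belief. The guarantee therefore changes by at least $(1-\al-2\al\delta)\eps/16$, which is positive for small $\delta$. The failure of attainment has produced an improvement.
\end{runningexample}

\section{Concluding Remarks}

\paragraph{Summary.} The trust region theorem rests on two facts. Choosing greedily subject to a floor produces a connected trust region, and the worst case against an optimal strategy is attained within any set that carries all truthful reports. Neither fact requires solving the game between the agent and the adviser.

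\paragraph{Scope.} Our reporting strategy is a best response to the given optimal strategy, but the two need not form a saddle point. The trust region theorem does not ask for one. Existence of a saddle point is a separate result of \citet[Theorem 2]{DS}, which we neither use nor reprove.

\appendix

\section{Proofs}

Besides basic real and convex analysis, we use the following textbook results.

\begin{itemize}
\item \textit{Measurable maximum theorem} \citep[Theorem 18.19]{AB}. Let $\Gamma$ be a measurable correspondence from a measurable space to a compact metrizable space, with nonempty compact values. Let $\psi(z,x)$ be measurable in $z$ and continuous in $x$. Then $z\mapsto\arg\max_{x\in\Gamma(z)}\psi(z,x)$ is again such a correspondence, and it has a measurable selection.
\item \textit{Lusin's theorem.} Let $g:\Delta\to\reals^N$ be measurable, and let $E$ be a Borel set with $\tau(E)=1$. For each $\eta>0$, there is a compact $F\subseteq E$ with $\tau(F)>1-\eta$ such that the restriction of $g$ to $F$ is continuous.
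\end{itemize}

Lemma~\ref{lem:profiles} also uses the martingale convergence theorem, and the fact that a closed bounded convex subset of a separable Hilbert space is compact and metrizable in the weak topology.

\subsection{Reduction to rules}\label{app:profiles}

\begin{lemma}\label{lem:profiles}
The set $W$ is compact and convex, and every rule is induced by some strategy. If $\sigma$ induces $g$, then $V(\sigma)=V(g)$.
\end{lemma}

\begin{proof}
\textit{The set $W$.} Define the finite measure
\[
\lambda(d\theta)=\sum_{\omega}\big(1+\max_a|u(a,\omega,\theta)|\big)f(d\theta\mid\omega).
\]
For $p\in\Delta(A)$, let $x(p,\theta)\in\reals^N$ have coordinates
\[
x_\omega(p,\theta)=\frac{df(\cdot\mid\omega)}{d\lambda}(\theta)\int_A u(a,\omega,\theta)\,p(da).
\]
For suitable versions of the densities, $x$ takes values in $[-1,1]^N$. It is measurable in $\theta$, and affine and continuous on the compact metrizable space $\Delta(A)$. Hence $X(\theta)=\{x(p,\theta):p\in\Delta(A)\}$ is compact and convex. The profile of $\sigmah$ is $\int x(\sigmah(\theta),\theta)\lambda(d\theta)$.

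For $z\in\reals^N$, let $\kappa(z,\theta)\in\Delta(A)$ be a measurable minimizer of $\|x(p,\theta)-z\|$, so that $x(\kappa(z,\theta),\theta)=z$ whenever $z\in X(\theta)$. It follows that
\[
W=\Big\{\int y\,d\lambda:\ y\in Y\Big\},\qquad
Y=\{y\in L^2(\lambda;\reals^N):\ y(\theta)\in X(\theta)\ \ \lambda\text{-a.e.}\}.
\]
The set $Y$ is bounded and convex. It is closed because a convergent sequence in $L^2$ has a subsequence converging almost everywhere. So $Y$ is weakly compact and metrizable, and its image $W$ under integration is compact and convex.

\smallskip
\textit{Implementation.} Given a rule $g$, minimize $\|\int y\,d\lambda-g(m)\|$ over $Y$, endowed with the weak topology. This gives a measurable selection $m\mapsto y_m$ with $\int y_m\,d\lambda=g(m)$. Fix refining finite Borel partitions of $\Theta$ with mesh tending to zero. Let $y^n(m,\theta)$ be the $\lambda$-average of $y_m$ over the cell of the $n$th partition containing $\theta$, or zero if that cell is null. Cell averages are weakly continuous, so $y^n$ and the coordinatewise limit superior $y^\infty$ are jointly measurable. By martingale convergence, $y^\infty(m,\cdot)=y_m$ almost everywhere, for every $m$. Thus $\sigma(m,\theta)=\kappa(y^\infty(m,\theta),\theta)$ induces $g$.

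\smallskip
\textit{The guarantee.} If $\sigma$ induces $g$, conditional independence gives
\begin{equation}\label{eq:payoff}
V(\beta,\sigma)=\int\Big[\al\,s\cdot g(s)+(1-\al)\int s\cdot g(m)\,\beta(dm\mid s)\Big]\tau(ds),
\end{equation}
which is at least $V(g)$. Conversely, choose messages $m_1,m_2,\ldots$ whose profiles are dense in $g(\Delta)$. For $\eps>0$, reporting the first $m_j$ with $s\cdot g(m_j)<\ell_g(s)+\eps$ is measurable and holds the agent to at most $V(g)+\eps$.
\end{proof}

In particular, $V^*$ is the supremum of $V(g)$ over all rules. Let $L=\max_{w\in W}\|w\|$. Then $|s\cdot w|\leq L$ on $\Delta\times W$, and every floor is bounded by $L$ and $L$-Lipschitz.

\subsection{Proof of Proposition~\ref{prop:greedy}}\label{app:greedy}

Let $g$ be greedy for $\ell$, and write $C=C(\ell)$. The set $T$ is compact because both sides of its defining equation are continuous. For $w\in C$, define the regret, its minimum, and its minimizers:
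\[
R(\mu,w)=U(\mu)-\mu\cdot w\geq0,\qquad
t(w)=\min_{\mu\in\Delta}R(\mu,w),\qquad
B(w)=\arg\min_{\mu\in\Delta}R(\mu,w).
\]
Since $R$ is continuous, and convex in $\mu$, the set $B(w)$ is nonempty, compact, and convex.

\medskip
\noindent\textit{Step 1: $T=\bigcup_{w\in C}B(w)$.}
Let $\mathbf 1$ be the vector of ones. For each $w\in C$, there is $v\in W$ with
\begin{equation}\label{eq:dominate}
v\geq w+t(w)\mathbf 1.
\end{equation}
Otherwise, $w+t(w)\mathbf 1$ could be strictly separated from the closed convex set $W-\reals^N_+$. The separating vector would be nonnegative and nonzero, so it could be scaled to a belief $\mu$ with $\mu\cdot w+t(w)>U(\mu)$. This contradicts the definition of $t(w)$.

Since $v\geq w$, we have $v\in C$. For $\mu\in B(w)$, inequality \eqref{eq:dominate} gives $\mu\cdot v\geq U(\mu)$, so $\mu\in T$. Conversely, if $\mu\in T$, then $R(\mu,w)=0$ for some $w\in C$, and so $\mu\in B(w)$.

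\medskip
\noindent\textit{Step 2: $T$ is connected.}
Suppose that $T$ is the disjoint union of nonempty compact sets $T_1$ and $T_2$. Each convex set $B(w)$ lies in one of them, and by Step 1 both cases occur. The continuous function
\[
w\mapsto\min_{\mu\in T_1}R(\mu,w)-\min_{\mu\in T_2}R(\mu,w)
\]
is strictly negative in the first case and strictly positive in the second. It therefore changes sign on the convex set $C$ without vanishing, which is impossible.

\medskip
\noindent\textit{Step 3: Projection.}
Fix $m$ and let $w=g(m)$. With $v\in C$ as in \eqref{eq:dominate}, greediness gives $m\cdot w\geq m\cdot v\geq m\cdot w+t(w)$. Hence $t(w)=0$, and $B(w)$ is the set of beliefs at which $w$ is Bayes-optimal. Let $P(m)\in T$ be the point of $B(w)$ nearest to $m$ in Euclidean distance. The map $P$ is measurable by the measurable maximum theorem, applied first to $m\mapsto B(g(m))$ and then to the distance.

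The profile $w$ is a maximizer over $C$ at both $m$ and $P(m)$, and hence at each point $q$ of the segment between them. If $q\in T$, this means that $q\cdot w=U(q)$. Then $q\in B(w)$, which forces $q=P(m)$. Thus $P(m)=m$ when $m\in T$, and $P(m)$ is visible from $m$ otherwise. In both cases, $g(m)$ is Bayes-optimal at $P(m)$. \qed

\subsection{Proof of Proposition~\ref{prop:attain}}\label{app:attain}

Let $g$ be the rule of $\sigma^*$, and write $\ell=\ell_g$. By Lusin's theorem, there are nonempty compact sets $F_n\subseteq E$ with $\tau(F_n)\to1$ such that the restriction of $g$ to each $F_n$ is continuous. Fix $m_0\in E$, and define
\[
\ell_n(s)=\min_{m\in F_n}s\cdot g(m),\qquad
d(s)=s\cdot g(m_0)-\ell(s),\qquad
Z=\{s:\ \ell_n(s)>\ell(s)\text{ for all }n\}.
\]
The functions $\ell_n-\ell$ and $d$ are continuous and nonnegative.

Let $b_n(s)\in F_n$ be a measurable minimizer in the definition of $\ell_n(s)$. For $s\notin Z$, let the adviser report $b_n(s)$ for the first $n$ with $\ell_n(s)=\ell(s)$. For $s\in Z$, let him report $m_0$. This defines a pure reporting strategy $\beta$ with messages in $E$. By \eqref{eq:value} and \eqref{eq:payoff},
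\begin{equation}\label{eq:gap}
V(\beta,\sigma^*)-V(\sigma^*)=(1-\al)\int_Z d(s)\,\tau(ds).
\end{equation}

To see that this gap is zero, fix $n$ and $\eps\in(0,1)$, and consider the rule
\[
g'(m)=
\begin{cases}
g(m), & m\in F_n,\\
(1-\eps)g(m)+\eps g(m_0), & m\notin F_n.
\end{cases}
\]
At belief $s$, a message in $F_n$ now yields at least $\ell_n(s)$, and any other message yields at least $\ell(s)+\eps d(s)$. The expected payoff from truthful reports falls by at most $2L\eps(1-\tau(F_n))$. Since $V(g')\leq V(g)$, formula \eqref{eq:value} gives, after division by $\eps$,
\begin{equation}\label{eq:key}
(1-\al)\int\min\Big\{\frac{\ell_n(s)-\ell(s)}{\eps},\ d(s)\Big\}\,\tau(ds)\ \leq\ 2\al L\,\big(1-\tau(F_n)\big).
\end{equation}
The integrand is nonnegative, and on $Z$ it increases to $d(s)$ as $\eps\downarrow0$. By monotone convergence, the gap \eqref{eq:gap} is at most the right-hand side of \eqref{eq:key}. Letting $n\to\infty$ shows that $\beta$ is adversarial. \qed

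\subsection{Completion of the proof of Theorem~\ref{thm:trust}}\label{app:completion}

\noindent\textit{Step 1: Existence.}
Choose rules $g_n$ with $V(g_n)\to V^*$. By the Arzel\`a--Ascoli theorem, we may pass to a subsequence whose floors converge uniformly to some $\ell$. For each $m$, every cluster point of the sequence $g_n(m)$ lies in $C(\ell)$. Hence $C(\ell)$ is nonempty, and a rule $g$ that is greedy for $\ell$ satisfies
\[
m\cdot g(m)\geq\limsup_n\,m\cdot g_n(m)\quad\text{for all }m,
\qquad\text{and}\qquad \ell_g\geq\ell.
\]
Fatou's lemma, applied to the bounded integrands in \eqref{eq:value}, yields $V(g)\geq V^*$. Any strategy inducing $g$ is optimal.

\medskip
\noindent\textit{Step 2: An optimal rule is greedy almost everywhere.}
Now let $\sigma^*$ be any optimal strategy, with rule $g$ and floor $\ell=\ell_g$. Then $g$ takes values in $C(\ell)$. Let $\bar g$ be greedy for $\ell$, and define
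\[
E=\{m\in\Delta:\ m\cdot g(m)=m\cdot\bar g(m)\}.
\]
We claim that $\tau(E)=1$. Since $\ell_{\bar g}\geq\ell$,
\[
0\geq V(\bar g)-V(g)\geq\al\int\big[s\cdot\bar g(s)-s\cdot g(s)\big]\tau(ds).
\]
The integrand is nonnegative, which proves the claim for $\al>0$. If $\al=0$, comparing $g$ with the constant rule $w\in C(\ell)$ gives $\int[s\cdot w-\ell(s)]\tau(ds)\leq0$. This integrand is continuous and nonnegative, so it vanishes on $M$. Thus all profiles in $C(\ell)$ tie at each $s\in M$, and $M\subseteq E$.

\medskip
\noindent\textit{Step 3: Equivalence.}
Let $\bar\sigma$ equal $\sigma^*$ after messages in $E$, and follow a strategy inducing $\bar g$ after all other messages. Its rule is greedy for $\ell$. By Proposition~\ref{prop:greedy}, $\bar\sigma$ is a TRS with a connected trust region, and by \eqref{eq:value}, $V(\bar\sigma)\geq V(\sigma^*)$.

Take the pure reporting strategy $\beta$ given by Proposition~\ref{prop:attain} for $\sigma^*$ and $E$. Whether the adviser is aligned or follows $\beta$, his message lies in $E$ with probability one. Hence $(\beta,\sigma^*)$ and $(\beta,\bar\sigma)$ generate the same distribution of $(\omega,\theta,m,a)$. In particular,
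\[
V(\beta,\bar\sigma)=V(\beta,\sigma^*)=V(\sigma^*)\leq V(\bar\sigma),
\]
so $\beta$ is adversarial against $\bar\sigma$ as well. The two strategies are equivalent. \qed

\end{document}
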